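# Non-algebraic critical surfaces for bond percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, I prove that there are periodic lattices whose inhomogeneous bond critical surface satisfies no polynomial equation, of any degree and with any real coefficients. Scullard (J. Stat. Mech. P09022) raised this possibility after arguing from numerical data that certain surfaces cannot be first order in the probabilities. My basic example is two-dimensional, with four bonds and one crossing per unit cell. The result extends to the bilayer square lattice, to the square lattice with diagonals and, for a suitable base, to every periodic lattice in three or more dimensions. Near one corner of the parameter cube the surface is governed by a power series with rational coefficients. I show that every prime $k\ge5$ occurs in the denominators of this series, which is impossible for an algebraic function. Finally, I discuss the planar case, which remains open.

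## 1. Introduction

Few models are as easy to state as percolation [1], yet its thresholds have been found exactly only for a small family of graphs. In the bond problem, the edges of a lattice are opened independently, and one asks when an infinite open cluster appears. If inequivalent bonds carry different probabilities, the answer is a critical surface. The known exact surfaces are zero sets of polynomials [2, 3].

This observation led Scullard and Ziff [4] to attach an approximate critical polynomial to unsolved lattices. Scullard [5] completed the calculation for the Archimedean lattices, refined it into a sequence of polynomials, and asked whether the exact critical function might fail to be a polynomial altogether. The method has since been recast in terms of deletion–contraction [6] and wrapping probabilities [7]. It has been pushed far beyond the accuracy of simulation [8, 9] and applied to non-planar lattices [10]. As far as I know, however, no periodic lattice has been shown to have a non-algebraic critical surface. Here I prove this for a large class of non-planar lattices. The result concerns surfaces, and does not show that any particular homogeneous threshold is transcendental.

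The proof draws on two earlier lines of work. Guttmann and Enting [11] proposed that ever larger denominators in an anisotropic series signal an unsolvable model, and Rechnitzer [12] proved results of this kind for polygons and directed bond animals. I use an arithmetic version of their test, based on Eisenstein's theorem (see [13] for its use in enumeration). To carry the conclusion from a series to a critical surface, I use a mean-field limit in the spirit of Penrose [14] and of Bollobás, Janson and Riordan [15].

## 2. Critical surfaces

For a self-dual arrangement of cells with three terminals $A,B,C$, criticality is expressed by the Ziff criterion [2, 3],
$$P(A,B,C)=P(\bar A,\bar B,\bar C),$$
which equates the probabilities that all terminals are joined and that none are. This equation is first order in each bond probability, as are the critical polynomials of unsolved lattices. The argument of [5] excludes first-order surfaces for certain lattices by reducing them to a prediction that disagrees with numerical estimates. It leaves open all polynomials of higher order.

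I will use the following terminology. A *periodic lattice* of dimension $d\ge2$ is a connected, locally finite graph on which $\mathbb Z^d$ acts freely by automorphisms, with finitely many orbits of sites. A *base* is specified by a subgroup of finite index, and the full group gives the unit cell. Bonds related by the subgroup form a class and share one probability.

If there are $N$ classes, let $\Theta\subset(0,1)^N$ be the set of probabilities for which an infinite cluster exists almost surely. The *critical surface* is the boundary of $\Theta$ in $(0,1)^N$. It is *algebraic* if some non-zero polynomial with real coefficients vanishes on it.

My basic example will be called the *overpass lattice*. Its sites form a lower and an upper copy of $\mathbb Z^2$, and its unit cell has four bonds:

- a horizontal bond in the lower layer, with probability $p$;
- a vertical bond in the lower layer, with probability $q$;
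- a vertical bond in the upper layer, with probability $s$;
- a *link* from a lower site to the corresponding upper site, with probability $r$.

If the upper sites are drawn at the centres of the lower faces, there is exactly one crossing per cell.

**Theorem 1.** *The critical surface of the overpass lattice, with the unit cell as base, is not algebraic.*

A *periodic line* of direction $a\in\mathbb Z^d\setminus\{0\}$ is a doubly infinite self-avoiding path that is invariant under translation by $a$.

**Theorem 2.** *Suppose a periodic lattice contains two vertex-disjoint periodic lines with linearly independent directions. Then it has a base whose critical surface is not algebraic, and the same is true of every larger base made of copies of that one. Every periodic lattice of dimension $d\ge3$ satisfies the hypothesis.*

## 3. Mean-field limit

Consider the overpass lattice with
$$p=s=1-\varepsilon,\qquad q=c\varepsilon,\qquad r=\rho\varepsilon,\qquad \varepsilon\to0. \tag{1}$$
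Let $\chi_1$ and $\chi_2$ be the expected size of the cluster of a site in the lower and upper layer when the links are removed. The upper layer consists of independent chains, so $\chi_2=(1+s)/(1-s)$ and $\varepsilon\chi_2\to2$. The lower layer is the anisotropic square lattice, which in this limit becomes the continuum model of [16]. I show in section 4.1 that there is a constant $c_0>0$ such that, for $0<c<c_0$,
$$\varepsilon\chi_1\to X(c)=\sum_{n\ge0}h_nc^n, \tag{2}$$
where the series converges and the $h_n$ are rational. I take $c_0\le1/34$.

Lower clusters are long in the horizontal direction and upper clusters are long in the vertical direction. A cluster growing through the links therefore seldom runs into itself, and behaves like a branching process.

**Proposition 3.** *Fix $0<c<c_0$ and $\rho>0$. If $2\rho^2X(c)<1$, the expected cluster size at the point (1) is finite for all small $\varepsilon$. If $2\rho^2X(c)>1$, there is an infinite cluster for all small $\varepsilon$.*

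For the first statement, split a self-avoiding open path at its links. The pieces lie alternately in the two layers and occur disjointly. By the BK inequality [17], the expected size of the cluster of a lower site is at most
$$\chi_1+r\chi_1\chi_2+r^2\chi_1^2\chi_2+r^3\chi_1^2\chi_2^2+\cdots,$$
and similarly for an upper site. These sums are finite when $r^2\chi_1\chi_2<1$. Such bounds are standard for coupled layers [18], and the analogous condition is exact on free products [19]. The second statement needs a block construction, which is given in the Appendix.

Thus the critical link probability satisfies
$$r_c(1-\varepsilon,c\varepsilon,1-\varepsilon)\sim\frac{\varepsilon}{\sqrt{2X(c)}},$$
and the main task is to show that $X$ is not algebraic.

## 4. Cluster size series

### 4.1. Diagrams

Work in the lower layer, and call its vertical bonds *rungs*. A *diagram* $\Gamma$ is a finite union of self-avoiding paths between two labelled *terminals*, $0$ and $x$. Give each bond of $\Gamma$ its own probability, and let $D(\Gamma)$ be the coefficient of the product of all these probabilities in the probability that the terminals are connected within $\Gamma$. This integer is the signed domination of network reliability [20].

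A bond that lies on no self-avoiding path between the terminals cannot affect their connection. Expanding the indicator of connection in the bond variables therefore gives
$$\chi_1=\sum_{x}\sum_\Gamma D(\Gamma)\,p^{|\Gamma|}q^{n(\Gamma)}, \tag{3}$$
where $|\Gamma|$ is the horizontal length and $n(\Gamma)$ the number of rungs. In the Appendix I prove that, for an absolute constant $A$,
$$\sum_x\sum_{\Gamma:\,n(\Gamma)=n}|D(\Gamma)|\,p^{|\Gamma|}\le(A/\varepsilon)^{n+1}. \tag{4}$$
For $c<1/A$, this justifies passing from finite boxes to (3), and also taking the limit $\varepsilon\to0$ term by term.

Four rules follow directly from the definition of $D$:

- merging two bonds in series leaves $D$ unchanged;
- merging two bonds in parallel changes its sign;
- $D$ is multiplicative for networks in series;
- $D(\Gamma)=D(\Gamma/e)-D(\Gamma\setminus e)$ for any bond $e$.

Call the terminals and the ends of rungs *marked points*. Only a terminal can be a dead end, so the horizontal part of $\Gamma$ consists of whole segments between consecutive marked points of a row. The *type* of $\Gamma$ records the rows of its rungs and terminals, their left-to-right order, and which segments are present. It determines $D(\Gamma)$, and there are finitely many types for each $n$.

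If the $n$ rungs and two terminals occupy distinct columns, these columns bound $n+1$ gaps. Let $j_g\ge1$ be the number of segments passing over gap $g$. Summing over the width of the gap gives $p^{j_g}/(1-p^{j_g})\sim1/(j_g\varepsilon)$. Types with coinciding columns have fewer gaps and drop out of the limit. This proves (2), with
$$h_n=\sum_{\text{types}}D(\Gamma)\prod_g\frac1{j_g}=\sum_{\text{types}}D(\Gamma)\int e^{-|\Gamma|}. \tag{5}$$
The integral runs over the real horizontal positions allowed by the type, modulo translation.

For example, $h_0=2$ and $h_1=8$. For $n=2$, the diagrams on three rows contribute $16$. If both rungs join the same two rows, a distance $m$ apart, then terminals in different rows give $-2(m+2)^2e^{-2m}$, and terminals in the same row give $4e^{-m}[4-(4+3m+m^2/2)e^{-m}]$. Integrating over $m$ yields $h_2=14$.

The term $m^2e^{-2m}$ in this example has an analogue $m^2e^{-km}$ on $k$ rows, whose integral is $2/k^3$. The point is to show that it does not cancel. Fix a prime $k\ge5$, and let $R$ be the ring of rational numbers with denominator prime to $k$.

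**Proposition 4.** *We have $k^3h_{2k-2}\in18+kR$. In particular, $k^3$ divides the denominator of $h_{2k-2}$.*

### 4.2. Reduction to $k$ rows

A type occupying fewer than $k$ rows has every $j_g<k$, so its contribution to (5) lies in $R$.

Call a diagram *irreducible* if each strip between two of its consecutive rows contains at least two rungs. A rung that is alone in its strip is a bridge, and must separate the terminals. Cutting all such rungs breaks a diagram into irreducible pieces in series, with the cut ends serving as terminals. The pieces occupy disjoint sets of rows, so their relative horizontal positions are unconstrained, and both $D$ and the integral factorize. Hence the reducible diagrams contribute a finite sum of products of contributions from irreducible types.

An irreducible piece on $l$ rows has at least $2l-2$ rungs. In a reducible diagram with $2k-2$ rungs, every piece therefore has fewer than $k$ rows. It follows that, modulo $R$, only diagrams with exactly $k$ rows and exactly two rungs in each strip contribute to $h_{2k-2}$.

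### 4.3. Row recursion

I integrate these diagrams one row at a time, as in Temperley's method [21]. Number the rows $1,\dots,k$, and let $a_j<b_j$ be the positions of the rungs between rows $j$ and $j+1$. A *shape* records the rows of the terminals, the order of the marked points within each row, and the segments present. It is coarser than a type, but still determines $D$.

Fix a shape. For $j\le k-1$, set $a_j=0$ and $b_j=m$, and define $f_j(m)$ by integrating $e^{-(\text{length in rows }1,\dots,j)}$ over the other positions in those rows, subject to their prescribed orders. Define $f_*(m)$ in the same way for row $k$ alone. The shape contributes
$$D\int_0^\infty f_{k-1}(m)f_*(m)\,dm. \tag{6}$$

Split the integral defining $f_j$ according to the order of all the columns. A gap outside $[0,m]$ gives a factor $1/j_g$ with $1\le j_g\le j$. The gaps inside give a convolution of functions $e^{-j_gu}$ with $0\le j_g\le j$. Non-zero differences of these rates are invertible in $R$, so partial fractions show that
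$$f_j\ \text{is an $R$-linear combination of the functions}\quad\frac{m^l}{l!}e^{-im},\qquad0\le i\le j,\quad l\ge0. \tag{7}$$
There is no term with $i=0$ if the rungs at $a_j$ and $b_j$ are joined within rows $1,\dots,j$. The same statements hold for $f_*$, with $0\le i\le1$.

Call a row *full* if all its segments are present and:

- for an interior row $j$, the intervals $[a_{j-1},b_{j-1}]$ and $[a_j,b_j]$ overlap, and any terminals in the row lie in the overlap;
- for row $1$ or row $k$, any terminals in the row lie between its two rungs.

Let $t_j$ be the number of terminals in rows $1,\dots,j$.

**Lemma 5.** *The coefficient of $e^{-jm}$ in $f_j$ is a polynomial in $m$ of degree at most $t_j$. Its coefficient $\lambda_j$ of $m^{t_j}$ vanishes unless rows $1,\dots,j$ are all full. For full rows,*
$$\lambda_1=\frac1{t_1!},\qquad\lambda_{j+1}=\frac{w\,w'}{(t_{j+1}-t_j)!}\,\lambda_j. \tag{8}$$
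*Here $w=1/(j+1)$ if $a_j<a_{j+1}$ and $w=-1/j$ otherwise. Likewise, $w'=1/(j+1)$ if $b_j>b_{j+1}$ and $w'=-1/j$ otherwise. The statement for $f_1$ also applies to $f_*$.*

*Proof.* In the first row, $[0,m]$ is divided into at most $t_1+1$ gaps, of rate $0$ or $1$. The term $m^{t_1}e^{-m}$ requires $t_1+1$ gaps of rate $1$. The row is then full, and $f_1=m^{t_1}e^{-m}/t_1!$.

Now suppose row $j+1\le k-1$ contains $t$ terminals. Put $a_{j+1}=0$ and $b_{j+1}=m$, and let $u_g$ be the gaps between the marked points of this row. Take a term of (7), evaluated at $b_j-a_j$, and expand it by the multinomial theorem. After multiplying by the weight of the row, we obtain a sum of products
$$\prod_g\frac{u_g^{\,l_g}}{l_g!}e^{-\kappa_gu_g},\qquad\kappa_g=i\,\mathbf 1\{g\subset[a_j,b_j]\}+\mathbf 1\{g\text{ is present}\},$$
where $\sum l_g=l$ and $l_g=0$ outside $[a_j,b_j]$.

No gap outside $[0,m]$ has rate zero. Indeed, if such a gap is absent, connectedness forces it to lie in $[a_j,b_j]$ and forces those two rungs to be joined below, so that $i\ge1$. We may therefore integrate term by term. The Laplace transform in $m$ of the result is
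$$\prod_{g\not\subset[0,m]}\kappa_g^{-l_g-1}\prod_{g\subset[0,m]}(\zeta+\kappa_g)^{-l_g-1}. \tag{9}$$

A pole at $\zeta=-(j+1)$ can only come from $i=j$, and from present gaps in $[a_j,b_j]\cap[0,m]$. Only terminals can subdivide this overlap, so it contains at most $t+1$ gaps. Since $l\le t_j$ by induction, the pole has order at most $t_j+t+1$. This is the asserted bound on the degree.

Equality requires that $l=t_j$, that all $t$ terminals lie in the overlap, that all its gaps are present, and that the $l_g$ vanish elsewhere. The two remaining gaps are at the ends of the row. They must also be present, because a rung cannot be a dead end. Thus the row is full.

The gaps of the overlap then produce the leading term $\lambda_jm^{t_j+t}e^{-(j+1)m}/t!$. If $a_j<0$, the left end gap lies outside $[0,m]$ and has rate $j+1$, giving a factor $1/(j+1)$. If $a_j>0$, it lies inside and has rate $1$, giving $(\zeta+1)^{-1}=-1/j$ at the pole. The right end is treated in the same way. ∎

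By (7), the integrand in (6) is an $R$-linear combination of functions $m^le^{-im}/l!$ with $i\le k$. Connectedness excludes $i=0$. Each such function integrates to $i^{-l-1}$, which lies in $R$ unless $i=k$. For $i=k$, Lemma 5 gives $l\le2$. Hence, modulo $kR$, the product of $k^3$ and (6) is $2D$ times the coefficient of $m^2e^{-km}$ in the integrand. This coefficient vanishes unless all rows are full.

After series reductions, a shape with all rows full is a ladder with $k$ bars and with the terminals inserted in bars $y$ and $y'$. Its weight $D_{y,y'}$ depends only on $y$ and $y'$. If $y=y'$, the two orders of the terminals cancel the factor $1/2!$ in (8). The four orders of the rungs in row $j+1$ give
$$\left(\frac1{j+1}-\frac1j\right)^2=\frac1{j^2(j+1)^2}.$$
Therefore
$$k^3h_{2k-2}\equiv\frac{2}{(k-2)!^2\,(k-1)!^2}\sum_{y,y'=1}^kD_{y,y'}\pmod{kR}. \tag{10}$$

### 4.4. Ladders

If $y=y'$, the ladder reduces to a single bond by series reductions and $k-1$ parallel ones, so $D_{y,y}=(-1)^{k-1}$.

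If $y<y'$, the rows below $y$, if there are any, reduce to a single bar, and so do the rows above $y'$. What remains is a ladder with
$$\nu=y'-y-1+\mathbf 1\{y>1\}+\mathbf 1\{y'<k\}$$
bars, whose rails meet at one terminal at the bottom and at the other at the top. Call its weight $E_\nu$. It has $\nu+1$ independent cycles, so $k-2-\nu$ parallel reductions were used to reach it.

We have $E_0=-1$. Contracting the lowest bar gives $-E_{\nu-1}$ and deleting it gives $E_{\nu-1}$, so $E_\nu=-2E_{\nu-1}$. Hence $D_{y,y'}=(-1)^{k-1}2^\nu$.

Now sum $2^\nu$ over $y<y'$. The pair $(1,k)$ gives $2^{k-2}$. The pairs with exactly one terminal in an extreme row give $2(2^{k-1}-2)$, and the interior pairs give $2^k-4k+4$. Including the pairs with $y>y'$ and $y=y'$,
$$\sum_{y,y'}D_{y,y'}=(-1)^{k-1}\left(9\cdot2^{k-1}-7k\right). \tag{11}$$
For $k=2$ this formula gives $-4$, the coefficient of $m^2e^{-2m}$ in the example of section 4.1.

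For a prime $k\ge5$, Fermat's theorem shows that (11) is congruent to $9$. Wilson's theorem shows that the denominator in (10) is congruent to $1$. This proves Proposition 4. ∎

**Corollary 6.** *No non-zero real polynomial $F$ satisfies $F(c,X(c))=0$ on $(0,c_0)$.*

*Proof.* Such an identity would hold for the power series. It is a system of linear equations with rational coefficients for the finitely many coefficients of $F$, so $F$ could be chosen rational. Eisenstein's theorem [22] states that if $\sum h_nc^n\in\mathbb Q[[c]]$ is algebraic over $\mathbb Q(c)$, there is a positive integer $M$ for which every $M^{n+1}h_n$ is an integer. By Proposition 4, every prime $k\ge5$ would divide $M$. ∎

## 5. Non-planar lattices

### 5.1. Overpass lattice

A set is *semialgebraic* if it is described by a finite Boolean combination of real polynomial equations and inequalities. I need three standard facts [23]:

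- such a set has finitely many connected components, each semialgebraic;
- any set defined from semialgebraic sets using real quantifiers is semialgebraic (the Tarski–Seidenberg theorem);
- a function on an interval whose graph is semialgebraic satisfies a non-zero polynomial equation.

Say that a base *reduces to the overpass lattice* if its classes can be labelled $0,1,p,q,s,r$ so that two conditions hold. The bonds labelled $1$ must form finite clusters. Deleting the bonds labelled $0$ and contracting those labelled $1$ must leave disjoint, correctly labelled copies of the overpass lattice, and possibly isolated sites. Theorem 1 is the simplest case of the following statement.

**Proposition 7.** *If a base reduces to the overpass lattice, its critical surface is not algebraic.*

*Proof.* Suppose that a non-zero polynomial $F$ vanishes on the surface. Each component of $\{F\ne0\}\cap(0,1)^N$ is then either contained in $\Theta$ or disjoint from it. The set $\Theta$ is increasing and $\{F=0\}$ is nowhere dense, so the closure $\overline\Theta\subset[0,1]^N$ is the closure of a union of these components. Thus $\overline\Theta$ is semialgebraic.

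Let $\pi(p,q,s,r)\in[0,1]^N$ be the point given by the labelling, with $p,q,s,r\in(0,1)$.

Suppose first that the overpass lattice has finite expected cluster size at $(p,q,s,r)$. Then at $\pi$ the expected cluster sizes in the original lattice are bounded by some $\chi$. Open additional bonds independently with probability $\delta$. By the BK inequality, the expected size is at most $\chi\sum_j(\Delta\delta\chi)^j$, where $\Delta$ is the maximum degree. This is finite for small $\delta$. The resulting process dominates all points near $\pi$, so $\pi\notin\overline\Theta$.

Suppose instead that the overpass lattice percolates at $(p,q,s,r)$. Replace the label $1$ by a probability $\tau<1$, and call an overpass bond *usable* if the contracted clusters at both its ends are entirely open. These events have finite-range dependence, and their probabilities tend to $1$ as $\tau\to1$. By the theorem of Liggett, Schonmann and Stacey [24], they dominate independent events of any given probability $\gamma<1$ once $\tau$ is close enough to $1$. Dividing $p,q,s,r$ by $\gamma$ then restores percolation. Raising the labels $0$ slightly and letting $\gamma,\tau\to1$ shows that $\pi\in\overline\Theta$.

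Proposition 3 now gives, for $0<c<c_0$,
$$\inf\left\{\rho>0:\ \pi(1-\varepsilon,c\varepsilon,1-\varepsilon,\rho\varepsilon)\in\overline\Theta\text{ for all sufficiently small }\varepsilon>0\right\}=\frac1{\sqrt{2X(c)}}.$$
The left side is a semialgebraic function of $c$, by the Tarski–Seidenberg theorem. Hence $X$ is semialgebraic, contradicting Corollary 6. ∎

### 5.2. Standard lattices

Several familiar lattices reduce to the overpass lattice by deletion alone, and so have non-algebraic critical surfaces for very small bases.

| Lattice | Base | Probabilities | Bonds kept |
|---|---|---|---|
| Bilayer $\mathbb Z^2\times\{0,1\}$ | unit cell | 5 | all but the upper horizontal bonds |
| Simple cubic | $1\times1\times2$ | 6 | the same, in disjoint pairs of layers |
| Square with both diagonals | two-site checkerboard | 8 | both diagonals on even sites, one on odd sites, and one class of horizontal bonds |
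| Hexagonal close-packed | unit cell | 12 | two directions in the A layers, one of these in the B layers, and one class of interlayer bonds |

### 5.3. General lattices

To prove Theorem 2, let $P$ and $Q$ be disjoint periodic lines with independent directions $a$ and $b$. Let $S$ be a shortest path between them, with ends $u\in P$ and $v\in Q$. For a large integer $M$, put
$$P_j=P+jMb,\qquad Q_i=Q+iMa,\qquad S_{ij}=S+iMa+jMb,$$
and denote the ends of $S_{ij}$ by $u_{ij}$ and $v_{ij}$.

The pair $(P_j,Q_i)$ is a translate of $(P,Q)$, so these two lines are disjoint. For large $M$, all the lines are mutually disjoint, the paths $S_{ij}$ are mutually disjoint, and $S_{ij}$ meets the lines only at its ends. The sites $u_{ij}$ occur in order along $P_j$, and the sites $v_{ij}$ occur in order along $Q_i$.

Form the lower site $(i,j)$ by contracting $S_{2i,j}$ together with the part of $P_j$ from $u_{2i,j}$ to $u_{2i+1,j}$. Take $v_{2i+1,j}$ as the upper site. The four bonds are represented by the following paths:

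- $p$: the part of $P_j$ from $u_{2i+1,j}$ to $u_{2i+2,j}$;
- $q$: the part of $Q_{2i}$ from $v_{2i,j}$ to $v_{2i,j+1}$;
- $s$: the part of $Q_{2i+1}$ from $v_{2i+1,j}$ to $v_{2i+1,j+1}$;
- $r$: the path $S_{2i+1,j}$.

In each of these paths, keep the first bond and contract the rest. The construction has periods $2Ma$ and $Mb$. If $d\ge3$, repeat it with $d-2$ further independent periods, long enough that the copies are disjoint. Delete all other bonds. The resulting base reduces to the overpass lattice, as does any base made of copies of it, and Proposition 7 applies.

It remains to find $P$ and $Q$ when $d\ge3$. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$. Take a path from a site $o$ to $o+e_1$, together with its translates by multiples of $e_1$. The quotient of this graph by $e_1$ contains a closed walk of non-zero winding, and therefore a simple cycle of non-zero winding. A lift of that cycle is a periodic line $P$ parallel to $e_1$. Construct $Q$ parallel to $e_2$ in the same way, and translate it far along $e_3$ so that it misses $P$. This completes the proof of Theorem 2. ∎

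## 6. Planar case

On a periodic lattice drawn in the plane without crossings, two periodic lines of independent directions must meet. Theorem 2 therefore says nothing about the kagome, $(4,6,12)$ or $(3^4,6)$ lattices considered in [5]. The obstruction lies in Proposition 3, since long horizontal and vertical clusters cannot pass over one another in the plane. I have not been able to remove it, nor to decide whether any single homogeneous threshold is transcendental.

The theorems do show that periodicity and two-dimensionality are not enough to make a critical surface algebraic. One crossing per cell rules out every critical polynomial of the overpass lattice, for every base, together with every possible replacement of higher order. The same conclusion holds, for a suitable base, on every periodic lattice in three or more dimensions.

## Appendix

The two estimates postponed in the text are proved below.

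### Diagram bound

A diagram with $n$ rungs has $2n+2$ marked points. Order coinciding points by a fixed rule, and join them by segments of length zero. There are at most $2n+1$ segments. Series reduction thus leaves at most $3n+1$ bonds, and so $|D(\Gamma)|\le2^{3n+1}$.

Regard the rungs and terminals as $n+2$ nodes joined by the segments, and choose a spanning tree rooted at the terminal $0$. Each node has at most four slots, one to the left and one to the right of each end. For each slot, record whether it leads to no child, to the terminal $x$, to the lower end of a rung, or to the upper end of a rung. There are at most $4^{4(n+2)}$ such records.

The record and the lengths of the $n+1$ tree segments determine all the marked points. There are then at most $2^{2n+1}$ choices for the other segments. Finally, $p^{|\Gamma|}$ is at most the weight of the tree segments, and summing over each of their lengths gives $1/(1-p)=1/\varepsilon$. This proves (4) with $A=2^{18}$.

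### Percolation above the mean-field point

Fix $c<c_0$ and $\rho$ with $2\rho^2X(c)>1$. Throughout, $\varepsilon$ is small and constants do not depend on it. Put $L=\lceil1/\varepsilon\rceil$, and let $w'$ denote the site linked to $w$.

**Windows.** For an integer $K\ge1$, define the window of a site $z$, within its own layer, by
$$W(z)=\begin{cases}z+[-KL,KL]\times[-K,K],&z\text{ lower},\\ z+\{0\}\times[-KL,KL],&z\text{ upper}.\end{cases}$$
Let $C(z)$ be the cluster of $z$ using only bonds within $W(z)$.

A self-avoiding path in the lower layer, with $n$ rungs and horizontal length $l$, can leave the window only if $n+\varepsilon l>K$. Insert the factor $e^{(n+\varepsilon l-K)/2}\ge1$ in the sum over such paths. Since
$$\sum_{l\in\mathbb Z}(pe^{\varepsilon/2})^{|l|}\le\coth(\varepsilon/4)\le5/\varepsilon,$$
we obtain, for $c\le1/34$,
$$\chi_1-\mathbb E|C(z)|\le e^{-K/2}\sum_{n\ge0}(2q\sqrt e)^n(5/\varepsilon)^{n+1}\le10e^{-K/2}/\varepsilon.$$
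The same bound holds in the upper layer. Let $\mu_1$ and $\mu_2$ be the values of $r(\mathbb E|C(z)|-1)$ in the two layers. We can therefore fix $K$ and $\mu>1$ such that $\mu_1\mu_2\ge\mu$ for all small $\varepsilon$.

**Branching walk.** Consider an ideal process in which a particle at $z$ samples an independent copy of $C(z)$. For each $w\in C(z)\setminus\{z\}$, it independently has a child at $w'$ with probability $r$. The number of children has bounded second moment, because $r|W(z)|$ is bounded.

Normalize the mean offspring measures to obtain a step distribution for each layer. The horizontal part of a lower step is symmetric and at most $KL$ in size. Its variance is at least $\sigma^2L^2$ for some $\sigma>0$, since each site in the row of $z$ at distance between $L/2$ and $L$ belongs to $C(z)$ with probability bounded below. The same statements hold for the vertical part of an upper step. The other parts of the steps are at most $K$ in size.

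Divide the plane into square blocks $B_{ij}$ of side $L\sqrt T$. After $T$ steps of each kind, the displacement consists of two independent sums of the above variables, one horizontal and one vertical, plus an error of at most $KT$. This error is negligible compared with $L$. By the Berry–Esseen theorem, for large $T$ a walk from any point of $B_{ij}$ ends in a specified neighbouring block with probability at least some $\beta>0$ independent of $T$. Fix $T$ so large that $\beta\mu^T\ge2$. A lower particle in $B_{ij}$ then has on average at least two descendants of generation $2T$ in each of $B_{i+1,j}$ and $B_{i,j+1}$.

Choose $\delta>0$ such that oriented site percolation on the quadrant, at density $1-2\delta$, has an infinite cluster at the origin with positive probability. Start $m_0$ lower particles anywhere in $B_{ij}$. Call the outcome *good* if:

- generation $2T$ has at least $m_0$ particles in each of $B_{i+1,j}$ and $B_{i,j+1}$;
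- generations $0,\dots,2T$ have at most $M_0$ particles in total.

Each of the first two counts has mean at least $2m_0$ and variance $O(m_0)$. Choosing $m_0$ by Chebyshev's inequality and then $M_0$ by Markov's inequality, we make the outcome good with probability at least $1-\delta$.

**Exploration.** In the actual lattice, we maintain a set of *claimed* sites whose windows are pairwise disjoint. To process a claimed site $z$, reveal the bonds in $W(z)$, none of which has been examined before, and find $C(z)$.

Call $w\in C(z)\setminus\{z\}$ *blocked* if $W(w')$ meets the window of a claimed site. Every link revealed so far has an end in the window of a previously processed site, so the link at an unblocked $w$ is still unexamined. Reveal these links. At each blocked site, toss an independent coin with success probability $r$ instead. The open links and successful coins together have exactly the ideal offspring distribution, conditionally on the past.

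Declare a *clash* if a coin succeeds or if two children have intersecting windows. If there is no clash, claim the children.

Any one window in the opposite layer blocks at most $4K+1$ sites of $W(z)$. If $J$ claimed sites lie within distance $3KL$ of $z$ in the maximum norm, the conditional probability of a clash is thus at most
$$(4K+1)\left(Jr+|W(z)|r^2\right)=O\big((J+1)\varepsilon\big). \tag{12}$$

**Blocks.** Begin by claiming $m_0$ lower sites of $B_{00}$ with disjoint windows, and call them its seeds. Visit the blocks in order of increasing $i+j$. At a block that has seeds, run the exploration from them until generation $2T$ has been created. Stop at the first clash, or if the run would involve more than $M_0$ sites.

The block *succeeds* if the run is completed and its outcome is good. In that case, give each of $B_{i+1,j}$ and $B_{i,j+1}$ that does not yet have seeds $m_0$ of the unprocessed last-generation sites lying in it.

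Each block is run at most once, and claims at most $M_0$ sites, all within distance $2TKL$ of it. Hence $J$ in (12) is bounded by a constant. A run agrees with the ideal process until its first clash. Its conditional probability of success, given the entire past, is therefore at least $1-\delta-O(\varepsilon)\ge1-2\delta$.

The successful blocks consequently dominate the cluster of the origin in oriented site percolation at density $1-2\delta$. With positive probability, infinitely many sites are claimed. Each is joined by an open path to one of the $m_0$ original seeds, so one of these seeds lies in an infinite cluster. By Kolmogorov's zero–one law an infinite cluster exists almost surely, which completes the proof of Proposition 3. ∎
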